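\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\def\CC{{\mathbb C}}
\def\p{\partial}
\def\T{{\mathcal T}}
\def\Tlog{{\mathcal T}_{\log}}
\def\Mtr{M^{\mathrm{tr}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Good basic invariants for regular degrees]{Good basic invariants for regular degrees and Saito structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
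\begin{abstract}
We define good basic invariants for every irreducible finite complex reflection group and every regular degree. We show that they are exactly the basic invariants which extend to flat coordinates of a Saito manifold containing an open part of the orbit space, compatibly with the linear structure of the representation. Their Taylor coefficients give the multiplication. The smallest such manifold is unique. We determine its dimension, the largest part of the orbit space that it can contain, and the new cases in which it is a Frobenius manifold. The theorems of Satake and of Konishi and Minabe are the case in which this manifold is the orbit space itself.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aim and results of the paper}
Let $G$ be an irreducible finite complex reflection group acting on a vector space $V$ of dimension $n$, let $M=V/G$, and let $h$ be the highest degree of $G$. Suppose that $q\in V$ is a regular eigenvector of an element of $G$, with an eigenvalue of order $h$. Satake \cite{Sat} called a set of basic invariants \emph{good} when certain of its Taylor coefficients at $q$ vanish. For real $G$ he proved that good basic invariants are the flat invariants of Saito \cite{Sai}, and that their next Taylor coefficients give the Frobenius multiplication of Dubrovin \cite{Dub}. Konishi and Minabe \cite{KM1} extended both statements to the duality (that is, well-generated) groups. There the Frobenius structure is replaced by the natural Saito structure without metric of \cite{KaMS,AL1,KMS}.

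Two cases are left open: groups which are not duality groups, and regular eigenvalues of order less than $h$. The statements do not extend as they stand. For instance, $G_{31}$ has good basic invariants, but the product given by their Taylor coefficients is not associative (Section \ref{sec:G31}). In this paper we show that such a product is always the tangential part of an associative product on a larger manifold.

We define goodness for any \emph{regular degree}, that is, any degree of $G$ which is the order of the eigenvalue of a regular eigenvector. Every $G$ has a regular degree, and every regular degree has good basic invariants. We number the basic invariants $x^1,\dots,x^n$ so that the chosen degree is $d_n=\deg x^n$; it need not be the highest one.

An \emph{envelope} of $x^1,\dots,x^n$ over an open set $O\subset M$ is a Saito manifold which contains $O$ as a flat submanifold with flat coordinates $x^\alpha$, has unit $\p/\p x^n$ and the usual Euler field along $O$, and whose dual connection restricts to the trivial connection of $V$ (Definition \ref{def:env}). An envelope of dimension $n$ is a natural Saito structure on $O$.

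The \emph{rank} of a point of $M$ is the rank of the corresponding stabilizer in $G$. A line parallel to the $x^n$-axis is \emph{transversal} if, at each of its points, its intersection multiplicity with the discriminant equals the rank. Let $\Mtr$ be the union of the transversal lines.

\begin{thm}\label{thm:main}
Let $G$ be an irreducible finite complex reflection group, and let $x^1,\dots,x^n$ be a set of basic invariants of degrees $d_1,\dots,d_n$, in any order.
\begin{enumerate}
\item The set has an envelope over a nonempty open set $O\subset M$ if and only if it is good and $O\subset\Mtr$.
\item Suppose that the set is good. Then $\Mtr$ is Zariski open and dense, and every envelope has dimension at least
\[
N=\frac{\#\{\text{reflections}\}+\#\{\text{reflecting hyperplanes}\}}{d_n}.
\]
There is an envelope of dimension $N$ over $\Mtr$. It is generically semisimple, and its germ at each point of $\Mtr$ is unique up to a unique isomorphism.
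\item Along $\Mtr$ the tangent bundle of this envelope is $TM\oplus L$, where $L$ is a canonical flat bundle of rank $N-n$. For $\alpha,\beta<n$ we have
\begin{equation}\label{eq:main}
\frac{\p}{\p x^\alpha}\circ\frac{\p}{\p x^\beta}\equiv
\sum_{\gamma=1}^n\frac{d_n}{d_\gamma-1}\,
\frac{\p^2\Phi^\gamma(x^1,\dots,x^{n-1})}{\p x^\alpha\p x^\beta}\,
\frac{\p}{\p x^\gamma}\pmod L,
\end{equation}
where $\Phi^\gamma$ is the part of weight $d_\gamma+d_n$ of the Taylor expansion \eqref{eq:taylor} of $x^\gamma$. The whole multiplication along $\Mtr$ is obtained from the Taylor coefficients by solving the linear system \eqref{eq:hankel}.
\end{enumerate}
\end{thm}

We also show the following.
\begin{enumerate}
\item We have $N=n$ exactly when $G$ is a duality group and $d_n=h$. This case gives back the flatness theorems and the multiplication formula of \cite{Sat,KM1}. In every other case there is no envelope, of any dimension, over a neighbourhood of the origin (Corollary \ref{cor:dual}).
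\item Frobenius envelopes always exist in dimension $2N$. If $N>n$, the smallest envelope is Frobenius only for the symmetric group $\mathfrak S_{n+1}$ with $d_n=n$. For real $G$, this family and Satake's case $d_n=h$ are the only cases in which the invariant form of $V$ is induced by the intersection form of a Frobenius envelope (Theorem \ref{thm:frob}).
\end{enumerate}
The proof of Theorem \ref{thm:main} does not use the classification of reflection groups. The classification is used for the existence of a regular degree, in the examples, and in Theorem \ref{thm:frob}.

\subsection{Earlier work and contents}
For groups other than duality groups, natural Saito structures were studied in \cite{KMS}. Some of these groups have none, and for the others they come from duality groups through branched coverings. The recent deformations of the natural structure in \cite{AL2} concern duality groups.

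Three ingredients of our proof come from elsewhere. The lines attached to a regular degree, and the number $N$, were used by Bessis \cite{Bes} to generate braid groups. The passage from a Fuchsian system with $N$ residues of rank one to an Okubo system of size $N$ is a form of Harnad's duality \cite{Har}, and Okubo systems were related to Saito structures by Kato, Mano and Sekiguchi \cite{KaMS}. Finally, Lemma \ref{lem:unfold} is a matrix form of the unfolding theorem of Hertling and Manin \cite{HM}.

The paper is arranged as follows. In Section 2 we define good basic invariants for a regular degree. In Section 3 we characterize them by means of the trivial connection of $V$. In Section 4 we define envelopes. In Section 5 we prove Theorem \ref{thm:main}. In Section 6 we give examples, including $G_{31}$. In Section 7 we treat Frobenius structures.

\section{Admissible triplets and good basic invariants}

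\subsection{The orbit space}
Let $\pi:V\to M$ be the quotient map. Given a set of basic invariants $x^1,\dots,x^n$, of degrees $d_1,\dots,d_n\geq2$ in any order, we put
\[
t=x^n,\qquad x'=(x^1,\dots,x^{n-1}),\qquad \p_\alpha=\p/\p x^\alpha .
\]
For a reflecting hyperplane $H=\ker l_H$, let $e_H$ be the order of its pointwise stabilizer. We use the following standard facts (see \cite{LT} and \cite[Ch.~6]{OT}).

The Jacobian of $\pi$ is a nonzero constant times $\prod_H l_H^{e_H-1}$. The invariant $\Delta=\prod_H l_H^{e_H}$ is a reduced equation of the discriminant $D\subset M$, and its degree is the number of reflections plus the number of reflecting hyperplanes.

Let $\T$ be the module of polynomial vector fields on $M$, and let $\Tlog$ be the submodule of fields tangent to $D$. Then $\Tlog$ is identified with the module of $G$-invariant polynomial vector fields on $V$. It has a homogeneous basis with determinant $\Delta$. The degrees $d^*_\alpha\ge0$ of this basis are the codegrees, so $\deg\Delta=\sum(d_\alpha+d^*_\alpha)$. The group is a \emph{duality group} if its codegrees are the numbers $h-d_\alpha$.

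Near $p=\pi(v)$ the space $M$ is isomorphic to $V/G_v$, and $G_v$ is generated by reflections. We put $\rk(p)=\operatorname{codim}V^{G_v}$. If $\rk(p)=1$, there are linear coordinates $\lambda_1,\dots,\lambda_n$ on $V$ such that
\begin{equation}\label{eq:local}
w=\lambda_1^{e_H},\ \lambda_2,\ \dots,\ \lambda_n
\end{equation}
are local coordinates on $M$ at $p$, and $D=\{w=0\}$.

\subsection{Admissible triplets}
\begin{defn}
A triplet $(g,\zeta,q)\in G\times\CC\times V$ is \emph{admissible of order $k$} if $\zeta$ is a primitive $k$-th root of unity, $gq=\zeta q$, the vector $q$ lies on no reflecting hyperplane, and some invariant of degree $k$ is nonzero at $q$. A set of basic invariants is \emph{adapted} to the triplet if $d_n=k$, $x^n(q)=1$, and $x^\alpha(q)=0$ for $\alpha<n$.
\end{defn}

\begin{prop}
An admissible triplet of order $k$ exists if and only if $k$ is a regular degree. Every admissible triplet has an adapted set of basic invariants. Every $G$ has a regular degree.
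\end{prop}
\begin{proof}
Take an admissible triplet of order $k$. Homogeneous invariants of degree not divisible by $k$ vanish at $q$. So an invariant $x^n$ of degree $k$ with $x^n(q)=1$ is not a polynomial in invariants of lower degree, and it belongs to a set of basic invariants. Subtracting multiples of powers of $x^n$ from the other members makes the set adapted.

Conversely, suppose that the $\zeta$-eigenspace of $g$ contains a regular vector. The basic invariants of degree divisible by $k$ are algebraically independent on this eigenspace \cite[3.4, 4.2]{Spr}. If $k$ is a degree, a general $q$ in the eigenspace therefore gives an admissible triplet.

The highest degree is regular except possibly for $G_{15}$ and for $G(m,p,n)$ with $1<p<m$ \cite[\S3]{KM1}. For $G_{15}$ the degree $12$ is the order of the centre, so it is regular. For $G(m,p,n)$ choose $q$ such that $q_1^m,\dots,q_n^m$ are the $n$-th roots of unity. It is regular, and of the standard basic invariants only the one of degree $nm/p$ is nonzero at $q$. Hence $\pi(\zeta q)=\pi(q)$ for $\zeta$ of order $nm/p$, and this degree is regular.
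\end{proof}

\subsection{Good basic invariants}
For an adapted set, the differentials $z^\alpha=dx^\alpha(q)$ form a basis of $V^*$. Homogeneity and invariance give
\[
z^\alpha(q)=d_n\delta^\alpha_n,\qquad z^\alpha\circ g=\zeta^{1-d_\alpha}z^\alpha .
\]
The affine hyperplane $\{z^n=d_n\}$ has coordinates $z'=(z^1,\dots,z^{n-1})$ centred at $q$. We write $\bar f\in\CC[z']$ for the restriction of a polynomial $f$ to it. The monomial $z'^a$ has \emph{weight} $\wt(a)=\sum a_\alpha d_\alpha$. The action of $\zeta^{-1}g$ shows that, if $f$ is an invariant of degree $j$, only weights congruent to $j$ modulo $d_n$ occur in $\bar f$.

\begin{defn}\label{def:good}
An adapted set of basic invariants is \emph{good} for the triplet if
\[
\frac{\p^a x^\gamma}{\p z'^a}(q)=0\qquad(1\le\gamma\le n,\ |a|\ge2,\ \wt(a)\le d_\gamma).
\]
A set of basic invariants is \emph{good} if it is good for some admissible triplet.
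\end{defn}
Thus goodness means that
\begin{equation}\label{eq:taylor}
\bar x^\gamma=z^\gamma+\Phi^\gamma(z')+\cdots\quad(\gamma<n),\qquad
\bar x^n=1+\Phi^n(z')+\cdots,
\end{equation}
where $\Phi^\gamma$ has weight $d_\gamma+d_n$, and the omitted terms have weights $d_\gamma+jd_n$ with $j\ge2$.

\begin{rmk}
For $d_n=h$ our triplets are those of Satake, since some basic invariant is nonzero at $q$. By the congruence above, only $\wt(a)=d_\gamma$ then matters in Definition \ref{def:good}, which becomes his criterion for goodness \cite[\S6]{Sat}. A good set in his sense becomes adapted after a linear change of the invariants of degree $h$.
\end{rmk}

\begin{prop}\label{prop:exist}
For every adapted set $y^1,\dots,y^n$ there is a unique set $x^1,\dots,x^n$, good for the same triplet, with $dx^\alpha(q)=dy^\alpha(q)$ for all $\alpha$.
\end{prop}
\begin{proof}
Put $z^\alpha=dy^\alpha(q)$. The invariants of degree $j$ have the basis $y'^a(y^n)^k$, where $\wt(a)+kd_n=j$. The restriction of such an element is $z'^a$ plus terms of ordinary degree greater than $|a|$. Consider the map which sends $f$ to the part of $\bar f$ of weight at most $j$. It is unitriangular, so it is a bijection onto the span of these monomials $z'^a$.

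Goodness forces $x^\gamma$ to be the preimage of $z^\gamma$ for $\gamma<n$, and $x^n$ to be the preimage of $1$. By unitriangularity these preimages satisfy $x^\gamma-y^\gamma\in(y^1,\dots,y^{n-1})^2$. So they form an adapted set of basic invariants with the required differentials.
\end{proof}

\section{Taylor coefficients and the trivial connection}

Let $x^1,\dots,x^n$ be any set of basic invariants. The trivial connection of $V$ induces a flat torsion free connection $\nabla^V$ on $M\setminus D$. We write
\[
\nabla^V_{\p_\alpha}\p_\beta=\Omega_\alpha\p_\beta=\sum_\gamma\Omega^\gamma_{\alpha\beta}\p_\gamma,
\qquad \Omega=\sum_\alpha\Omega_\alpha dx^\alpha .
\]
If $Z=(\p z^\gamma/\p x^\beta)$ for a basis $z^\gamma$ of $V^*$ and a local inverse of $\pi$, then $\Omega=Z^{-1}dZ$. The $\Omega^\gamma_{\alpha\beta}$ are rational functions on $M$. In the notation of \eqref{eq:local}, their polar part at a point of rank one is the tensor
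\begin{equation}\label{eq:polar}
\Bigl(\frac1{e_H}-1\Bigr)\frac{dw\otimes dw}{w}\otimes\frac{\p}{\p w}.
\end{equation}
In particular the $\Delta\Omega^\gamma_{\alpha\beta}$ are polynomials. We put
\[
A=\diag\Bigl(\frac{1-d_1}{d_n},\dots,\frac{1-d_n}{d_n}\Bigr).
\]
This matrix is invertible.

\begin{prop}\label{prop:decay}
A set of basic invariants is good if and only if all $\Omega^\gamma_{\alpha\beta}$, as rational functions of $t$, vanish at $t=\infty$. In that case $\Delta$ is, up to a constant factor, monic in $t$ of degree $N=\deg\Delta/d_n$, and
\begin{equation}\label{eq:lead}
\Omega_n=\frac At+O(t^{-2}),\qquad
\Omega^\gamma_{\alpha\beta}=-\frac{\p_\alpha\p_\beta\Phi^\gamma(x')}{t}+O(t^{-2})\quad(\alpha,\beta<n).
\end{equation}
\end{prop}
\begin{proof}
For an adapted set, take $z^\gamma=dx^\gamma(q)$ and the local inverse of $\pi$ through $q$. By homogeneity there are convergent power series $\phi^\gamma$ with
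\begin{equation}\label{eq:phi}
z^\gamma=t^{1/d_n}\phi^\gamma(s),\qquad s^\alpha=x^\alpha t^{-d_\alpha/d_n}\quad(\alpha<n).
\end{equation}
This formula is valid for bounded $x'$ and large positive $t$. We give $s^\alpha$ the weight $d_\alpha$.

Suppose that the set is good. Since $\Delta(q)\neq0$, the homogeneous polynomial $\Delta$ contains a pure power of $t$, which must be $t^N$. On the hyperplane $z^n=d_n$, formula \eqref{eq:taylor} gives $s^\alpha=z^\alpha+\Phi^\alpha(z')+\cdots$, because $\Phi^n$ has weight $2d_n$. Inverting, we find
\[
\phi^\gamma=s^\gamma-\Phi^\gamma(s)+\cdots\quad(\gamma<n),\qquad
\phi^n=d_n-\Phi^n(s)+\cdots,
\]
with omitted terms as in \eqref{eq:taylor}. Hence
\begin{equation}\label{eq:inverse}
z^\gamma=t^{(1-d_\gamma)/d_n}\bigl(c_\gamma x^\gamma-\Phi^\gamma(x')t^{-1}+O(t^{-2})\bigr),
\end{equation}
where $c_n=d_n$ and $c_\gamma=1$ otherwise. The bracket is a series in $t^{-1}$ with polynomial coefficients in $x'$. Differentiating gives $Z=t^A\Theta$ with $\Theta=1+O(t^{-1})$, and
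\[
\Theta^\gamma_\beta=\delta^\gamma_\beta-\p_\beta\Phi^\gamma\,t^{-1}+O(t^{-2})\qquad(\beta<n).
\]
Now \eqref{eq:lead} follows from $\Omega=Z^{-1}dZ$. Since $\Omega^\gamma_{\alpha\beta}=\Omega^\gamma_{\beta\alpha}$, all the symbols vanish at $t=\infty$.

Conversely, suppose that they vanish at $t=\infty$. For each orbit $o$ of hyperplanes put $\Delta_o=\prod_{H\in o}l_H^{e_H}$, and let $c_o(x')$ be its leading coefficient in $t$. We have
\[
\operatorname{tr}\Omega=d\log\det Z=-\sum_o(1-1/e_o)\,d\log\Delta_o .
\]
Letting $t\to\infty$ shows that $\prod c_o^{1-1/e_o}$ is constant. The exponents are positive, so each polynomial $c_o$ is constant. Thus $\Delta$ is monic in $t$ up to a constant, and by homogeneity the point $(x',t)=(0,1)$ is not on $D$. Let $q$ be a preimage of this point, and let $\zeta$ have order $d_n$. Then $\pi(\zeta q)=\pi(q)$, so $q$ belongs to an admissible triplet to which the set is adapted.

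Put $\Theta=t^{-A}Z$. Homogeneity gives $\Theta(0,t)=1$, and $\p_\alpha\Theta=\Theta\Omega_\alpha$ for $\alpha<n$. Hence $\Theta\to1$ as $t\to+\infty$, locally uniformly in $x'$. A monomial $s^a$ in $\phi^\gamma$ contributes $t^{(d_\gamma-\wt(a))/d_n}\p_\beta x'^a$ to $\Theta^\gamma_\beta$ for $\beta<n$. So $\phi^\gamma-s^\gamma$ has only weights greater than $d_\gamma$ for $\gamma<n$, and $\phi^n-d_n$ has only weights greater than $d_n$.

On the hyperplane $z^n=d_n$ we have $t=(d_n/\phi^n)^{d_n}$. Therefore $t-1$ has only weights greater than $d_n$ there, and for $\gamma<n$ both $z^\gamma$ and $x^\gamma$ equal $s^\gamma$ plus terms of higher weight. In particular $s$ and $z'$ define the same filtration by weight, and \eqref{eq:taylor} follows.
\end{proof}

For a good set we write
\begin{equation}\label{eq:moments}
\Omega_\alpha\p_\beta=\sum_{k\ge0}\Omega^{(k)}_{\alpha\beta}(x')\,t^{-k-1}.
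\end{equation}
The vectors $\Omega^{(k)}_{\alpha\beta}$ have polynomial entries. By \eqref{eq:inverse} they are computed from the Taylor coefficients in \eqref{eq:taylor} by inversion of power series.

\section{Saito structures and envelopes}

\subsection{Envelopes}
A \emph{Saito structure} (without metric) on a complex manifold \cite{Sab,KMS} consists of a flat torsion free connection $\nabla$, a commutative associative multiplication $\circ$ with a flat unit $e$, and a vector field $E$. It is required that $\nabla\circ$ is symmetric, that $W=\nabla E$ is flat, and that $\Lie_E(\circ)=\circ$.

In flat coordinates put $C_a=\p_a\circ$ and $U=E\circ$. Then $W$ is a constant matrix. Associativity, the symmetry of $\nabla\circ$ and the condition on $\Lie_E(\circ)$ amount to
\begin{equation}\label{eq:S}
[C_a,C_b]=[C_a,U]=0,\qquad \p_aC_b=\p_bC_a,\qquad \p_aU=C_a+[W,C_a].
\end{equation}
Where $U$ is invertible, the \emph{dual connection} with parameter $r$ is
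\[
\nabla^{(r)}_XY=\nabla_XY+(r-W)U^{-1}(X\circ Y).
\]
It is flat and torsion free \cite[\S3]{KMS}.

\begin{defn}\label{def:env}
Let $x^1,\dots,x^n$ be a set of basic invariants, and let $O\subset M$ be a nonempty open set. An \emph{envelope} over $O$ is a Saito manifold $\widehat M$ containing $O$ as a submanifold, such that along $O$
\begin{enumerate}
\item $e=\p_n$ and $E=\sum_\alpha(d_\alpha/d_n)x^\alpha\p_\alpha$;
\item $\nabla_{\p_\alpha}\p_\beta=0$;
\item $\nabla^{(1/d_n)}_{\p_\alpha}\p_\beta=\nabla^V_{\p_\alpha}\p_\beta$ wherever both sides are defined.
\end{enumerate}
Isomorphisms of envelopes are required to be the identity on $O$.
\end{defn}

Put $B=1/d_n-W$. By (ii), the $x^\alpha$ extend locally to part of a flat coordinate system, whose other members vanish on $O$. Since $C_n=1$, the equations \eqref{eq:S} show that $C_\alpha$ and $U_0=U-t$ do not depend on $t$. Along $O$ they are thus holomorphic functions of $x'$ in some ball $S\subset\CC^{n-1}$. Condition (iii) reads
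\begin{equation}\label{eq:okubo}
\Omega_\alpha\p_\beta=B(t+U_0)^{-1}C_\alpha\p_\beta .
\end{equation}
This is an identity of meromorphic functions on the whole of $S\times\CC$.

\begin{prop}\label{prop:nec}
If an envelope exists, the set is good and $\dim\widehat M\ge N$.
\end{prop}
\begin{proof}
Goodness follows from \eqref{eq:okubo} and Proposition \ref{prop:decay}. For general $x'$ the function $\operatorname{tr}\Omega_n$ has $N$ distinct poles in $t$. So $U_0$ has at least $N$ distinct eigenvalues.
\end{proof}

\subsection{Unfolding}
We include a proof of the form of the theorem of \cite{HM} that we need.

\begin{lem}\label{lem:unfold}
Let $W$ be a constant $N\times N$ matrix. Let $C_1,\dots,C_m,U$ be holomorphic matrices near $0\in\CC^m$ satisfying \eqref{eq:S}. Suppose that $e\in\CC^N$ is a cyclic vector for the algebra generated by their values at $0$. Then for every $v\in\CC^N$ they extend uniquely to a solution $C_1,\dots,C_{m+1},U$ of \eqref{eq:S} near $0\in\CC^{m+1}$ with $C_{m+1}e=v$.
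\end{lem}
\begin{proof}
Choose $N$ monomials in $C_1,\dots,C_m,U$ which send $e$ to a basis at $0$. For any tuple of matrices close to the value at $0$, let $F$ be the linear combination of these monomials with $Fe=v$. It depends holomorphically on the tuple.

Let $y$ be the new variable. In any extension, $C_{m+1}-F$ commutes with the $C_a$ and with $U$, and it kills $e$. So it is zero, and
\[
\p_yC_a=\p_aF\quad(a\le m),\qquad \p_yU=F+[W,F].
\]
By the Cauchy--Kovalevskaya theorem this system has a unique solution with the given values on $y=0$. For this solution, $\p_aC_b-\p_bC_a$ and $\p_aU-C_a-[W,C_a]$ are independent of $y$, so they vanish. Using this we find
\begin{align*}
\p_y[C_a,C_b]&=\p_a[F,C_b]-\p_b[F,C_a],\\
\p_y[C_a,U]&=\p_a[F,U]+2[C_a,F]+[W,[C_a,F]].
\end{align*}
If the $C_a$ and $U$ commute modulo $y^k$, then $F$ commutes with them modulo $y^k$, and these formulas show that they commute modulo $y^{k+1}$. By induction they commute, and we may take $C_{m+1}=F$.
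\end{proof}

\section{Good basic invariants and Saito structure}

In this section we fix a good set $x^1,\dots,x^n$ and prove Theorem \ref{thm:main}. A \emph{line} means a line $x'=\text{const}$. For $p\in M$, let $\mult(p)$ be the order of vanishing at $p$ of $\Delta$ on the line through $p$. The multiplicities on each line add up to $N$.

\subsection{A vector bundle of rank $N$}
Put $K=\T/\Tlog$.

\begin{lem}\label{lem:K}
$K$ is a free $\CC[x']$-module of rank $N$. For a point $p$ on a line $\ell$ we have $\mult(p)\ge\rk(p)$. Equality holds if and only if $t-t(p)$ annihilates $K\otimes\mathcal O_{\ell,p}$.
\end{lem}
\begin{proof}
The module $K$ is killed by $\Delta$, so it is finite over $\CC[x']$. It has projective dimension one over $\CC[M]$, so it is Cohen--Macaulay of dimension $n-1$. Being graded, it is free over $\CC[x']$.

Over the discrete valuation ring $\mathcal O_{\ell,p}$, the module $K\otimes\mathcal O_{\ell,p}$ is the cokernel of a square matrix with determinant $\Delta$. Its length is therefore $\mult(p)$, and this gives the rank. Let $p=\pi(v)$. The values at $v$ of the invariant vector fields fill $V^{G_v}$, on which $d\pi_v$ is injective. So the values of $\Tlog$ at $p$ span a subspace of codimension $\rk(p)$. Hence $\rk(p)$ is the minimal number of generators of $K\otimes\mathcal O_{\ell,p}$, and the remaining assertions follow.
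\end{proof}

We regard $K$ as a vector bundle on $\CC^{n-1}$ and pull it back to $M$. Let $Q:TM\to K$ send $\p_\alpha$ to its class. Let $U_0$ be the endomorphism of $K$ induced by multiplication by $-x^n$ on $\T$, and put $U=t+U_0$ on the pulled back bundle. The sections $U_0^kQ\p_\alpha$ generate $K$ at every point, and so do the sections $U^kQ\p_\alpha$.

Let $S_0\subset\CC^{n-1}$ be the dense Zariski open set over which $\Delta$ has $N$ distinct roots in $t$. By Lemma \ref{lem:K}, the points of $D$ over $S_0$ have rank one, so the lines over $S_0$ are transversal. Locally on $S_0$ we write
\[
\Delta=\text{const}\cdot u_1\cdots u_N,\qquad u_i=t+a_i(x'),
\]
and we trivialize $K$ by $\xi\mapsto(du_i(\xi)|_{u_i=0})_{i}$. Then $U=\diag(u_i)$, and the $i$-th row of $Q$ is $Q_i=(\p_1u_i,\dots,\p_nu_i)$. We define
\[
C_\alpha=\diag(\p_\alpha u_i),\qquad e=Q\p_n=(1,\dots,1)^T .
\]
Then $C_\alpha e=Q\p_\alpha$. Since $u_i$ is homogeneous of degree $d_n$, we also have
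\begin{equation}\label{eq:Ue}
Ue=\sum_\alpha(d_\alpha/d_n)x^\alpha Q\p_\alpha .
\end{equation}

By \eqref{eq:polar} and Proposition \ref{prop:decay}, the partial fraction expansion of $\Omega$ in $t$ is
\[
\Omega=\sum_{i=1}^NP_iQ_i\,\frac{du_i}{u_i},
\]
where the $P_i(x')$ are nonzero column vectors. Let $P:K\to TM$ have the columns $P_i$. Using \eqref{eq:lead} we obtain
\begin{equation}\label{eq:PQ}
\Omega_\alpha=P(t+U_0)^{-1}C_\alpha Q,\qquad PQ=A .
\end{equation}
These objects do not depend on the numbering of the $u_i$. The vectors $P(-U_0)^kQ\p_\beta=\Omega^{(k)}_{n\beta}$ are polynomial, so $P$ is regular on all of $M$. We put
\[
L=\ker P,\qquad B=QP,\qquad W=1/d_n-B .
\]
Since $A$ is invertible, $K=Q(TM)\oplus L$. The endomorphism $W$ is $d_\alpha/d_n$ on $Q\p_\alpha$, and $1/d_n$ on $L$. In particular $We=e$.

\begin{prop}\label{prop:conn}
Over $S_0\times\CC$ the bundle $K$ has a flat connection $\nabla$ for which $P$ and $Q$ are horizontal, the frame $\p_\alpha$ of $TM$ being regarded as flat. In a flat frame, $C_\alpha$, $U$ and $W$ satisfy \eqref{eq:S}.
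\end{prop}
\begin{proof}
Put $\omega_{ij}=d\log(u_i-u_j)$, and note that $B_{ij}=Q_iP_j$. The residue of $d\Omega+\Omega\wedge\Omega=0$ along $u_i=0$ is
\[
d(P_iQ_i)=\sum_{j\ne i}(B_{ij}P_iQ_j-B_{ji}P_jQ_i)\,\omega_{ij}.
\]
Apply this to $\p_n$, using $Q_j\p_n=1$, and then substitute the result back. Since $P_i\neq0$, we get
\[
dP_i=\sum_{j\ne i}(B_{ij}P_i-B_{ji}P_j)\,\omega_{ij},\qquad
dQ_i=\sum_{j\ne i}B_{ij}(Q_j-Q_i)\,\omega_{ij}.
\]
Define $\nabla=d+\Gamma$ by $\Gamma_{ij}=-B_{ij}\omega_{ij}$ for $i\ne j$, and $\Gamma_{ii}=\sum_{j\ne i}B_{ij}\omega_{ij}$. The two equations say that $dP=P\Gamma$ and $dQ=-\Gamma Q$. Thus $P$, $Q$, $W$ and $e$ are horizontal.

Put $C=\sum C_\alpha dx^\alpha=\diag(du_i)$. For $i\neq j$ we have
\[
[\Gamma,U]_{ij}=B_{ij}(du_i-du_j)=[W,C]_{ij},
\]
and both commutators have zero diagonal. Hence $\nabla U=C+[W,C]$. The $(i,j)$ entry of $d^\nabla C$ is $(du_i-du_j)\wedge\Gamma_{ij}=0$. It follows that $d^\nabla\nabla U=0$, so the curvature commutes with $U$ and is diagonal. The curvature also kills $e=(1,\dots,1)^T$, so it is zero.
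\end{proof}

On the generators of $K$ the connection is given by
\begin{equation}\label{eq:gen}
\nabla_{\p_\alpha}(U^kQ\p_\beta)=\sum_{j=0}^{k-1}U^j\bigl(C_\alpha+[W,C_\alpha]\bigr)U^{k-1-j}Q\p_\beta .
\end{equation}
So $\nabla$ is regular wherever all the $C_\alpha$ are regular.

\subsection{Transversal lines}
\begin{prop}\label{prop:reg}
The $C_\alpha$ are rational endomorphisms of $K$, and they are regular along every transversal line.
\end{prop}
\begin{proof}
Let $\xi\in\Tlog$. In the coordinates \eqref{eq:local} we can write $\xi=f_1\lambda_1\p_{\lambda_1}+\sum_{j\ge2}f_j\p_{\lambda_j}$, with the $f_j$ holomorphic on $M$. For a holomorphic field $X$ we have $X(\lambda_1)\p_{\lambda_1}=X(w)\p_w$. Hence $\nabla^V_X\xi$ is holomorphic, and it is congruent to $f_1X$ modulo fields tangent to $D$. The points of rank at least two have codimension two, so $\nabla^V_{\p_\alpha}\xi\in\T$. We obtain $\CC[M]$-linear maps
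\[
\sigma_\alpha:\Tlog\to K,\qquad \xi\mapsto[\nabla^V_{\p_\alpha}\xi],
\]
and the congruence shows that $\sigma_\alpha=C_\alpha\sigma_n$ over $S_0$. The cokernel of $\sigma_n$ is finite over $\CC[x']$. So it is enough to prove that $\sigma_n$ is surjective at every point $p=\pi(v)$ of a transversal line $\ell$.

Put $\tau=t-t(p)$. By Lemma \ref{lem:K}, for each $\beta$ there is a germ $\xi_\beta$ of $\Tlog$ at $p$ which equals $\tau\p_\beta$ along $\ell$. On $\ell$ we have
\[
\nabla^V_{\p_n}\xi_\beta=\Lambda\p_\beta,\qquad \Lambda=1+\tau\Omega_n .
\]
Thus $\Lambda$ is holomorphic at $\tau=0$. By Nakayama's lemma it suffices to show that $\Lambda(0)$ is invertible.

Take a branch of $\pi^{-1}$ on $\ell$ which tends to $v$, and put $Y=\tau Z$. Then $\tau Y'=Y\Lambda$. The columns of $Y$ are the lifts of the $\xi_\beta$ to $V$. The value at $v$ of such a lift lies in $V^{G_v}$ and is killed by $d\pi_v$, so it is zero. Hence $Y\to0$ as $\tau\to0$.

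Suppose that $\Lambda(0)$ is singular, and let $j\ge0$ be the largest integer for which $j+\Lambda(0)$ is singular. The method of Frobenius gives a nonzero holomorphic solution $f=\tau^j(f_0+\cdots)$ of $\tau f'=-\Lambda f$. Then $Yf$ is a nonzero constant vector which tends to $0$, a contradiction.
\end{proof}

\subsection{Existence and uniqueness of the envelope}
Let $M_1\subset M$ be the Zariski open set on which all the $C_\alpha$ are regular. It contains $\Mtr$ by Proposition \ref{prop:reg}. Over $M_1$ the conclusions of Proposition \ref{prop:conn} hold, and $L$ is a flat subbundle of $K$.

\begin{prop}\label{prop:env}
At each point of $M_1$ there is a germ of an envelope of dimension $N$, unique up to a unique isomorphism. Its tangent bundle along $M$ is $K$, with the above $\nabla,C_\alpha,U,W$. These germs form an envelope over $M_1$, defined on a neighbourhood of the zero section of $L$.
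\end{prop}
\begin{proof}
Near the given point choose a flat frame $\epsilon_1,\dots,\epsilon_N$ of $K$, with $\epsilon_\alpha=Q\p_\alpha$ for $\alpha\le n$ and with the other members in $L$. The vector $e$ is cyclic, since the $U^kC_\alpha e$ span $K$. Apply Lemma \ref{lem:unfold} successively with $v=\epsilon_{n+1},\dots,\epsilon_N$. The relations $C_ae=\epsilon_a$ persist at each step, because $\p_y(C_ae)=\p_av=0$. We obtain a solution of \eqref{eq:S} in $N$ variables.

Identify the coordinate fields $\p_a$ with the $\epsilon_a$, declare them flat, and put
\[
\p_a\circ\p_b=C_aC_be,\qquad E=Ue .
\]
The product is commutative and associative, with unit $e=\p_n$. We have $U=E\circ$, and $\p_aE=(C_a+[W,C_a])e=W\p_a$. So this is a Saito structure. It is an envelope by \eqref{eq:Ue} and \eqref{eq:PQ}, since $BU^{-1}C_\alpha Q=Q\Omega_\alpha$.

Now let $\widehat M$ be any envelope of dimension $N$ over an open set $O\subset M_1$, and mark its tensors with hats. Over $S_0$, formula \eqref{eq:okubo} shows that $\widehat U$ has the distinct eigenvalues $u_1,\dots,u_N$. Its spectral projections are multiplications by idempotents $\varpi_1,\dots,\varpi_N$, which form a basis and have sum $e$. Write $\p_\beta=\sum_i b_{i\beta}\varpi_i$. Comparing residues in \eqref{eq:okubo} and \eqref{eq:PQ} for $\alpha=n$ gives
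\[
b_{i\beta}\widehat B\varpi_i=(\p_\beta u_i)P_i .
\]
For $\beta=n$ this says that $\widehat B\varpi_i=P_i\ne0$, and then $b_{i\beta}=\p_\beta u_i$ for all $\beta$. So the map $K\to T\widehat M|_O$ which sends the standard basis to the $\varpi_i$ carries $Q$ to the inclusion, and $C_\alpha,U,W$ to $\widehat C_\alpha,\widehat U,\widehat W$.

This map sends the generators $U^kQ\p_\beta$ to $\widehat U^k\p_\beta$. It is therefore holomorphic on all of $O$. It is horizontal, because \eqref{eq:gen} holds on both sides. A horizontal map which is generically invertible is invertible everywhere. In the flat coordinates of $\widehat M$ corresponding to the frame $\epsilon_a$, the uniqueness in Lemma \ref{lem:unfold} now shows that $\widehat M$ is the envelope constructed above. An automorphism of this envelope is affine, fixes $O$ and fixes the $U^k\p_\beta$, so it is the identity.

The flat coordinates identify each germ with a germ of the total space of $L$. The isomorphisms between these germs are affine and induce the identity on $K$, so they are the identity maps of this space. The germs therefore agree along the zero section, and they define a Saito structure on a neighbourhood of it.
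\end{proof}

\subsection{The domain of an envelope}
We use three standard facts on a complex manifold (see \cite{HTT} and \cite[Ch.~V, X, XI]{KS}).
\begin{enumerate}
\item[(a)] A flat meromorphic connection is a holonomic $\mathcal D$-module. The de Rham complex of a holonomic module is perverse, and its microsupport is the characteristic variety.
\item[(b)] Suppose that, outside a hypersurface, a perverse sheaf $\mathcal P$ is a shifted local system containing a local system $\mathbb V$. Then the intermediate extension of $\mathbb V$ is a subquotient of $\mathcal P$, and its microsupport lies in that of $\mathcal P$.
\item[(c)] Let $f$ be a submersion which is proper on the support of a sheaf $\mathcal G$. If no nonzero covector in the microsupport of $\mathcal G$ vanishes on the fibres of $f$, then the sheaves $R^if_*\mathcal G$ are locally constant \cite[5.4.4, 5.4.5]{KS}.
\end{enumerate}

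\begin{prop}\label{prop:domain}
If there is an envelope over $O$, of any dimension, then $O\subset\Mtr$.
\end{prop}
\begin{proof}
Let $m$ be the dimension. We use the notation of \eqref{eq:okubo} and show that every line over $S$ is transversal. The restriction of the dual connection gives a flat meromorphic connection
\[
d+B(t+U_0)^{-1}\sum_\alpha C_\alpha dx^\alpha
\]
on the trivial bundle of rank $m$ over $S\times\CC$. Let $\mathcal N$ be the $\mathcal D$-submodule generated by the constant vectors $\epsilon$. As $C_\alpha$ does not depend on $t$, the relation $\p_\alpha\cdot\epsilon=\p_n\cdot(C_\alpha\epsilon)$ holds in $\mathcal N$. So every characteristic covector $\sum\theta_\alpha dx^\alpha$ satisfies $\det(\theta_\alpha-\theta_nC_\alpha)=0$ for all $\alpha$. In particular it is zero if $\theta_n=0$.

Let $\underline V$ be the constant sheaf on $V$ with fibre $V$, and put $\mathcal F=(\pi_*\underline V)^G$. Its stalk at $p$ has dimension $n-\rk(p)$. Outside $D$ it is the local system of $\nabla^V$-flat vector fields. Since $\pi$ is finite and $V$ is smooth, $\mathcal F[n]$ is the intermediate extension of this local system. By \eqref{eq:okubo}, the $\nabla^V$-flat fields are flat sections of $\mathcal N$ outside $\det(t+U_0)=0$. By (a) and (b), no nonzero covector in the microsupport of $\mathcal F$ over $S$ vanishes on a line.

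Let $p\in D$ lie over $S$. Choose a closed disc $\delta\subset\CC$ centred at $t(p)$ such that $\{x'(p)\}\times\delta$ meets $D$ only in $p$. Shrink $S$ to a ball around $x'(p)$ so that $S\times\p\delta$ misses $D$. Let $\mathcal G$ be the restriction of $\mathcal F$ to $S\times\delta$, extended by zero. Along $S\times\p\delta$ its microsupport is conormal to this boundary. So (c) applies to the projection to $S$, and the Euler characteristic
\[
\chi(\{x'\}\times\delta,\mathcal F)=n-\sum_{p'\in\{x'\}\times\delta}\rk(p')
\]
does not depend on $x'$. It equals $n-\rk(p)$ at $x'(p)$, and $n-\mult(p)$ at the points of $S_0$. Hence $\rk(p)=\mult(p)$.
\end{proof}

\subsection{The multiplication via Taylor coefficients}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:reg}, \ref{prop:env} and \ref{prop:domain} give $M_1=\Mtr$. Together with Proposition \ref{prop:nec} they prove (i) and (ii). The multiplication is semisimple over $S_0$.

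For (iii), identify $TM$ with its image under $Q$. The projection $K\to TM$ along $L$ is $A^{-1}P$. By \eqref{eq:moments} and \eqref{eq:PQ},
\[
P(-U_0)^k(\p_\alpha\circ\p_\beta)=\Omega^{(k)}_{\alpha\beta}\qquad(k\ge0).
\]
The case $k=0$, together with \eqref{eq:lead}, is \eqref{eq:main}.

Over $S_0$ the $a_i$ are distinct and the $P_i$ are nonzero. By the Vandermonde determinant, a section $X$ of $K$ vanishes if $PU_0^kX=0$ for $0\le k<N$. So, for functions $c_{j\mu}$ with $0\le j<N$ and $1\le\mu\le n$, we have $\p_\alpha\circ\p_\beta=\sum c_{j\mu}(-U_0)^j\p_\mu$ if and only if
\begin{equation}\label{eq:hankel}
\Omega^{(k)}_{\alpha\beta}=\sum_{j,\mu}c_{j\mu}\,\Omega^{(j+k)}_{n\mu}\qquad(0\le k<N).
\end{equation}
The associated homogeneous system gives the relations among the generators $(-U_0)^j\p_\mu$ of $K$. Since $U_0$ is multiplication by $E-te$, these data determine the multiplication on $K$.
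\end{proof}

\section{Examples}

\subsection{The cases of duality groups}
\begin{cor}\label{cor:dual}
For a good set the following are equivalent.
\begin{enumerate}
\item $N=n$.
\item There is an envelope over a neighbourhood of the origin.
\item $G$ is a duality group and $d_n=h$.
\end{enumerate}
In this case the smallest envelope is $M$ itself, with the polynomial multiplication \eqref{eq:main}.
\end{cor}
\begin{proof}
The $x^n$-axis meets $D$ only at the origin, where $\mult=N$ and $\rk=n$. So (i) and (ii) are equivalent. If they hold, then $L=0$, and $\Mtr=M$ because $\Mtr$ is open and stable under $\CC^*$. The fields $(t+U_0)\p_\alpha$ then lie in $\Tlog$, and their determinant is a nonzero constant times $\Delta$. They form a basis, so the codegrees are the numbers $d_n-d_\alpha\ge0$. This gives (iii). Conversely, (iii) gives $\deg\Delta=nh$.
\end{proof}

For the groups $G_7$, $G_{11}$, $G_{12}$, $G_{13}$, $G_{19}$, $G_{22}$ and $G_{31}$ the highest degree is regular, so Satake's original definition applies \cite{KM1}. Their degrees and codegrees give $N=n+1$. Hence their good basic invariants are flat coordinates on a hypersurface in a Saito manifold.

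For $G_{15}$ with $d_n=12$ we get $N=5$. For $G(m,p,n)$ with $1<p<m$ and $d_n=nm/p$ we get $N=p(n-1)+1$. For $E_8$, the regular degrees $30$, $24$ and $20$ give $N=8$, $10$ and $12$.

\subsection{The group $G_{31}$}\label{sec:G31}
The degrees are $8,12,20,24$, and we take $d_4=24$. Good basic invariants of this group were studied in \cite{KM2}. We compute the five-dimensional algebra of the envelope along $M$.

By Maschke \cite{Mas} (see also \cite{HHK}), the group permutes six quartic forms, and its reflections act on them as transpositions. The monic sextic with these forms as roots is
\[
f(s)=\varphi^2+cs+k,\qquad \varphi=s^3+as+b,
\]
where $a,b,c,k$ are basic invariants of degrees $8,12,20,24$. The discriminant of $f$ vanishes on $D$ and has degree $120$, so it is a constant times $\Delta$. Up to scalars, a good set has the form
\[
x^1=a,\quad x^2=b,\quad x^3=c+\kappa ab,\quad x^4=k+\mu a^3+\nu b^2 .
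\]
The $u_i$ are the critical values of $f$. So the general fibre of $K$ is the algebra $\CC[s]/(f')$, and $QX=X(f)$. That is,
\begin{equation}\label{eq:frame}
\p_1=2s\varphi-\kappa bs-3\mu a^2,\quad \p_2=2\varphi-\kappa as-2\nu b,\quad \p_3=s,\quad \p_4=1 .
\end{equation}
Put $\psi=s^2+a/3$. The relation $f'=0$ reads $\varphi\psi=-c/6$.

By \eqref{eq:S}, for every flat section $Y$ the components in a flat frame of
\[
Y\,df=Y\,(dk+s\,dc+2\varphi\,db+2s\varphi\,da)
\]
are closed one-forms. By \eqref{eq:main} and degrees, $s^2\equiv-\rho a\,\p_4$ modulo $L$ for some constant $\rho$. The $\p_4$-component of $s\,df$ is then
\[
-\rho a\,dc+3\mu a^2\,db-\tfrac13(c+2\nu ab)\,da .
\]
Hence $\rho=1/3$ and $\mu=-\nu/9$, and $L$ is spanned by $\psi$. Let $\p_5=\chi\psi$ be flat. The $\p_2$-, $\p_3$- and $\p_4$-components of $\chi\psi\,df$ are
\[
\tfrac12\chi\,dc,\qquad
\chi\bigl((\tfrac\kappa2-\tfrac23)a\,dc-\tfrac c3\,da\bigr),\qquad
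\chi\bigl((\nu-1)b\,dc-\tfrac c3\,db\bigr).
\]
The first shows that $\chi$ depends only on $c$. The fifth flat coordinate has degree $1$, so the structure constant $\chi/2$ has degree $12+24-20-1=15$. We may thus take $\chi=c^{3/4}$. The other two forms then give $\kappa/2-2/3=\nu-1=-7/12$. Therefore
\[
x^3=c+\tfrac16ab,\qquad x^4=k-\tfrac5{108}a^3+\tfrac5{12}b^2 .
\]
The algebra along $M$ is $\CC[s]/(f')$, with the flat frame consisting of \eqref{eq:frame} and
\[
\p_5=c^{3/4}(s^2+a/3).
\]

We have $U_0s\equiv\frac56c\psi$ modulo $TM$. So $K$ is the whole algebra wherever $c\ne0$, and the $C_\alpha$ are regular there. On the other hand, $\p_5$ is multivalued around $c=0$. Hence $\Mtr=\{c\neq0\}$.

Finally, let $*$ be the product on $TM$ given by the right side of \eqref{eq:main}, with unit $\p_4$. We have $\p_3*\p_3=-\frac a3\p_4$ and $\p_3*\p_2=s\,\p_2+\kappa a\psi$. From these,
\[
\p_3*(\p_3*\p_2)-(\p_3*\p_3)*\p_2=-\tfrac c3\,\p_4\ne0 .
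\]

\section{Good basic invariants and Frobenius structure}

A Saito manifold is \emph{Frobenius} if it carries a nondegenerate symmetric form $J$ such that $\nabla J=0$, $J(X\circ Y,Z)=J(X,Y\circ Z)$, and $\Lie_EJ=(1+2r)J$ for a constant $r$. Then $W+W^*=1+2r$, where $W^*$ is the adjoint. The \emph{intersection form} is $J(U^{-1}X,Y)$, and its Levi-Civita connection is $\nabla^{(r)}$ (see \cite{Dub,KMS}).

\begin{thm}\label{thm:frob}
Let $x^1,\dots,x^n$ be a good set.
\begin{enumerate}
\item Near every point of $\Mtr$ it has a Frobenius envelope of dimension $2N$.
\item Suppose that $N>n$. There is a Frobenius envelope of dimension $N$ over some open set if and only if $G=\mathfrak S_{n+1}$ and $d_n=n$.
\item Suppose that $G$ is real, with invariant form $I$. There is a Frobenius envelope, of some dimension and over some open set, whose intersection form restricts to $I$, if and only if either $d_n=h$, or $G=\mathfrak S_{n+1}$ and $d_n=n$.
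\end{enumerate}
\end{thm}

\begin{lem}\label{lem:sym}
Suppose that $N>n$ and that the spectrum of $W$ on $K$, counted with multiplicities, is symmetric about some point. Then $G=\mathfrak S_{n+1}$ and $d_n=n$.
\end{lem}
\begin{proof}
The spectrum of $d_nW$ consists of $d_1,\dots,d_n$ and of $N-n$ copies of $1$. So the symmetry is $j\mapsto h+1-j$, and $N-n$ is the multiplicity of the degree $h$. If all degrees were $h$, we would have $\deg\Delta=2nh$, whereas $\deg\Delta\le2\sum_H(e_H-1)=2n(h-1)$. So there is a degree $j<h$, and $h+1-j$ is also a degree. Hence the greatest common divisor of the degrees is $1$.

By the classification, $G$ is then $\mathfrak S_{n+1}$, $E_6$, or $G(m,m,n)$ with $m,n\geq2$ coprime. The group $E_6$ is excluded, since $2$ is a degree and $11$ is not. The degrees of $G(m,m,n)$ are $m,2m,\dots,(n-1)m$ and $n$. If $n=2$, symmetry gives $m=3$. If $n\ge3$, each of $m,\dots,(n-2)m$ must be paired with $n$, so $n=3$ and $m=2$. These two groups are $\mathfrak S_3$ and $\mathfrak S_4$. For $\mathfrak S_{n+1}$ we have $N=n+1$ and $\deg\Delta=n(n+1)$, so $d_n=n$.
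\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
(i) We use a doubling construction which applies to any Saito manifold, and which we do not claim as new. Take flat coordinates $y^a$ on the smallest envelope in which $W=\diag(w_a)$, and write the structure constants as second derivatives $F^c_{ab}$ of functions $F^c$. Add coordinates $\theta_a$ of weights $1+2/d_n-w_a$. Let $J$ pair $\p/\p y^a$ with $\p/\p\theta_a$, and take the potential $\sum_c\theta_cF^c$. The conditions on the unit and on homogeneity are immediate.

The WDVV equations with two or more $\theta$-directions are trivial, and those with one are the associativity of $\circ$. For four $y$-directions $i,j,k,l$ and a fixed $c$, put $[ij]=\sum_aF^a_{ij}F^c_{akl}$ and $[ijk]=\sum_aF^a_{ijk}F^c_{al}$, and similarly for the other groupings. Differentiating associativity gives
\[
[ij]+[ijl]=[ik]+[ikl],\qquad [kl]+[ikl]=[jl]+[ijl].
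\]
Their sum is $[ij]+[kl]=[ik]+[jl]$, which is the remaining WDVV equation. The submanifold $\theta=0$ is closed under multiplication and carries the original Saito structure. So the double is an envelope.

(ii) Necessity follows from Lemma \ref{lem:sym}, since $W+W^*$ is scalar. For the converse we use the Frobenius manifold of the rational functions
\[
\lambda(s)=s^n+a_2s^{n-2}+\dots+a_n+\frac{a_{n+1}}{s-y},\qquad a_{n+1}\ne0,
\]
with primary differential $ds$ (\cite[Lecture 5]{Dub}; see also \cite{LZZ}). Its unit is $\p/\p a_n$, the weights of $a_j$ and $y$ are $j/n$ and $1/n$, and $r=1/n$. Its flat coordinates are $y$, $a_{n+1}$, and the residues at infinity of $\lambda^{j/n}ds$ for $1\le j<n$.

The intersection form is the sum of the residues of $X(\log\lambda)Y(\log\lambda)\,ds/(\log\lambda)'$ at the critical points of $\lambda$. By the residue theorem it equals $dy^2-\sum ds_i^2$, where $s_0,\dots,s_n$ are the zeros of $\lambda$ and $y=\sum s_i$. So the hypersurface $y=0$ is flat for both connections. It is an open part of the orbit space of $\mathfrak S_{n+1}$, and the other flat coordinates restrict to basic invariants. We obtain an envelope of dimension $n+1=N$, and these invariants are good by Theorem \ref{thm:main}.

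The degrees $2,\dots,n+1$ are distinct modulo $n$. Hence $q$ is unique up to $G$ and scalars, and each $z^\alpha$ spans an eigenspace of $g$. By Proposition \ref{prop:exist}, every good set with $d_n=n$ is a rescaling of the one just found. It has the same envelope, with a rescaled multiplication.

(iii) For $d_n=h$ the required envelope is the Frobenius structure of Saito and Dubrovin, by \cite{Sat}. For $\mathfrak S_{n+1}$ with $d_n=n$ it was constructed in (ii), up to a rescaling of $J$.

Conversely, let $\widehat M$ be such an envelope, and mark its tensors with hats. Since $\Lie_EI=(2/d_n)I$, we have $r=1/d_n$. That is, $\widehat B+\widehat B^*=-1$. Let $X,Y$ be linear combinations of the $\p_\alpha$. Then $I(X,Y)=J((t+\widehat U_0)^{-1}X,Y)$ vanishes at $t=\infty$. In the coordinates \eqref{eq:local}, the polar part of $I$ is a nonzero multiple of $dw^2/w$. So over $S_0$
\[
I=\sum_{i=1}^N\eta_i(x')\frac{du_i^2}{u_i},\qquad \eta_i\ne0 .
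\]
Let $\eta=\diag(\eta_i)$, a nondegenerate form on $K$. Expand in $t^{-1}$ the two expressions for $I$, and also \eqref{eq:okubo} and \eqref{eq:PQ}. This gives, for all $k\geq0$,
\[
J(\widehat U_0^kX,Y)=\eta(U_0^kQX,QY),\qquad \widehat B\widehat U_0^kX=PU_0^kQX .
\]
Both $\widehat U_0$ and $U_0$ are self-adjoint. Hence, for all $j,k\geq0$,
\begin{align*}
J(\widehat U_0^jX,\widehat U_0^kY)&=\eta(U_0^jQX,U_0^kQY),\\
J(\widehat B\widehat U_0^jX,\widehat U_0^kY)&=\eta(BU_0^jQX,U_0^kQY).
\end{align*}
The vectors $U_0^jQX$ span $K$, so $B+B^*=-1$ on $K$ with respect to $\eta$. Thus the spectrum of $W$ on $K$ is symmetric. If $d_n\ne h$, then $N>n$ by Corollary \ref{cor:dual}, and Lemma \ref{lem:sym} completes the proof.
\end{proof}

\end{document}
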